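\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\bw{bw}
\DeclareMathOperator\cw{cw}
\DeclareMathOperator\wl{wl}
\DeclareMathOperator\tw{tw}
\DeclareMathOperator\pw{pw}
\DeclareMathOperator\Var{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}

\title[Sharp isoperimetry on de Bruijn graphs]{Sharp isoperimetry and bisection width of de Bruijn and shuffle-exchange graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{de Bruijn graph, shuffle-exchange graph, Kautz graph, bisection width, cutwidth, treewidth, wirelength, lamplighter group}

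\begin{document}

\begin{abstract}
We prove that the bisection width of the de Bruijn graph $B(d,n)$ is $(\ln2+o(1))d^{n+1}/n$.
The lower bound comes from a sharp inequality: a set of $s\geq d^n/2$ vertices spans at most $s^{1+1/n}$ arcs, and equality holds only for cubes.
We find the asymptotic value of the whole edge-isoperimetric profile, and the leading constants of the cutwidth, treewidth, pathwidth and wirelength.
We also treat shuffle-exchange, Kautz and generalized de Bruijn graphs.
The argument has some resemblance to Stankov's method for the lamplighter group, in which the boundary of a set is counted one lamp configuration at a time.
\end{abstract}

\maketitle

\section{Introduction}

The edge-isoperimetric problem on a finite graph asks how few edges can leave a set of vertices of given size.
For a set $F$ of vertices, we write $\partial F$ for the set of edges with exactly one endpoint in $F$.

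\begin{defi}
Let $X$ be a graph with $N$ vertices.
Its \textit{isoperimetric profile} and its \textit{bisection width} are
$$I_X(s)=\min\left(|\partial F|:|F|=s\right),\qquad\bw(X)=I_X(\lfloor N/2\rfloor).$$
Given an ordering $v_1,\dots,v_N$ of the vertices, let $V_i=\{v_1,\dots,v_i\}$.
The \textit{cutwidth} $\cw(X)$ and the \textit{wirelength} $\wl(X)$ are the minima, over all orderings, of $\max_i|\partial V_i|$ and of $\sum_i|\partial V_i|$ respectively.
\end{defi}

The last sum is the total length of the edges when $v_i$ is placed at the integer $i$, so computing $\wl(X)$ is also called the minimum linear arrangement problem.
All four quantities are known exactly for hypercubes and Hamming graphs, by work of Harper and of Lindsey (see the book~\cite{Harper}).
For the butterfly network with $k$ inputs, Bornstein, Litman, Maggs, Sitaraman and Yatzkar~\cite{BLMSY} show that the bisection width is $(2\sqrt2-2+o(1))k$.

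This paper concerns the \textit{de Bruijn graph} $B(d,n)$.
Its vertices are the words of length $n$ over an alphabet $D$ with $d\geq2$ letters.
Each word $x_0x_1\dots x_n$ gives an arc from $x_0\dots x_{n-1}$ to $x_1\dots x_n$, and orientations are ignored when boundaries are counted.
This graph and its relative, the shuffle-exchange graph, are standard interconnection networks~\cite[Section~3.3]{Leighton}, and the problem of cutting it into pieces also arises in the design of Viterbi decoders~\cite{CDMP}.
The order of magnitude of the bisection width has been understood since the work of Hoey and Leiserson~\cite{HL} in 1980, but the leading constant has remained open.
For the binary alphabet, the best bounds that we know of are the following.

\begin{thm}\label{known}
We have $\bw(B(2,n))\geq2^n/n$.
Along an infinite sequence of values of $n$, we have $\bw(B(2,n))\leq(2\ln2+o(1))2^n/n$.
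\end{thm}

The lower bound is the classical routing argument (see~\cite{Leighton}).
The upper bound is due to Feldmann, Monien, Mysliwietz and Tsch\"oke~\cite{FMMT}, who separate the words containing a prescribed factor from the others.
Rolim, Tvrd\'ik, Trdli\v{c}ka and Vr\v{t}o~\cite{RTTV} give bounds for larger alphabets and for Kautz graphs.
Raspaud, S\'ykora and Vr\v{t}o~\cite{RSV} find the cutwidth up to a constant factor, and Delorme and Tillich~\cite{DT} estimate the Cheeger constant.

Sharp results are available for words of length two.
A set of such words is a $0$--$1$ matrix, and Katz~\cite{Katz} shows that if it has $a^2>d^2/2$ elements, then it spans at most $a^3$ arcs.
Gandolfi, Keane and de Valk~\cite{GKV} extend that bound to all one-dependent stationary processes.
As far as we recall, Harper proposed cubes as the optimal sets for longer words in the limit of large alphabets, and we claim no priority for that guess.

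De Bruijn and shuffle-exchange graphs are Schreier graphs of lamplighter groups (see~\cite{ABR,GLN}).
On those groups, Stankov~\cite{Stankov} computes the F{\o}lner function exactly.
He passes to an associated graph whose vertices are the lamp configurations.
Above each configuration a set has a slice, which is a subset of $\Z$, and the ends of the slices lie on the boundary.
The problem then becomes one of counting configurations in a Hamming graph, where cubes are extremal.

Our argument for the Schreier graphs can be phrased in similar terms, and the building blocks of our sets can be viewed as images of his optimal sets.
The counting step is different, because a set of positive density meets almost every configuration.
In place of Harper's theorem, we estimate the number of exceptional configurations from both sides.
The upper estimate uses the product structure of the Hamming graph, and the lower one is a one-dimensional form of the Lov\'asz local lemma.

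\section{Statement of results}\label{statesect}

In asymptotic statements $d$ is fixed, and $a\sim b$ means that $a/b$ tends to $1$.
The treewidth $\tw$ and the pathwidth $\pw$ are recalled in Section~\ref{prelim}.

\begin{thm}\label{thmmain}
Let $X=B(d,n)$ and $N=d^n$.
As $N\to\infty$,
\begin{align*}
\bw(X)&\sim\ln2\cdot\frac{dN}{\log_dN},&\cw(X)&\sim\frac2e\cdot\frac{dN}{\log_dN},\\
\wl(X)&\sim\frac12\cdot\frac{dN^2}{\log_dN},&\tw(X)\sim\pw(X)&\sim\frac2e\cdot\frac{N}{\log_dN}.
\end{align*}
\end{thm}

In particular, the bisections of~\cite{FMMT} are asymptotically optimal.
To our knowledge, none of these asymptotic values was known for any $d$.
The lower bound on the bisection width comes from an inequality with no error term, whose cases of equality we also describe.

\begin{thm}\label{thmexact}
Let $d\geq2$ and $n\geq1$.
Every set $F$ of vertices of $B(d,n)$ with $|F|\geq d^n/2$ satisfies
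$$|\partial F|\geq2\left(d|F|-|F|^{1+1/n}\right).$$
Equality holds if and only if $F=A^n$ for some $A\subset D$.
\end{thm}

Equivalently, $F$ spans at most $|F|^{1+1/n}$ arcs.
A set and its complement have the same boundary, so the theorem gives a bound for sets of every size.
Together with a simpler estimate for very small sets, it determines the profile.
Let
$$\psi(q)=q\ln(1/q),\qquad\psi(0)=0.$$

\begin{thm}\label{thmprofile}
As $s\to\infty$, uniformly over all $n$ with $d^n\geq2s$,
$$I_{B(d,n)}(s)\sim\frac{2d^{n+1}}{\log_ds}\,\psi\left(1-\frac{s}{d^n}\right).$$
\end{thm}

The proof of Theorem~\ref{thmexact} also extends the bound of~\cite{GKV}, which is the case $n=2$ below, to every range of dependence.

\begin{prop}\label{propdep}
Let $(\xi_k)_{k\in\Z}$ be a stationary $\{0,1\}$-valued process such that $(\xi_k)_{k\leq0}$ and $(\xi_k)_{k\geq n}$ are independent.
If $q=\PP(\xi_0=1)\geq\frac12$, then
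$$\PP(\xi_0=\xi_1=1)\leq q^{1+1/n}.$$
The bound is attained for all such $q$ and all $n\geq1$.
\end{prop}

Finally, we consider three related families (see Definition~\ref{deffamilies}).

\begin{thm}\label{thmother}
\leavevmode
\begin{enumerate}
\item For the shuffle-exchange graph $SE(d,n)$, the asymptotic values of $\bw$, $\cw$, $\wl$ and of the profile are those of Theorems~\ref{thmmain} and~\ref{thmprofile} divided by $d$.
In particular $\bw(SE(2,n))\sim\ln2\cdot2^n/n$.
\item All the formulas of Theorem~\ref{thmmain} hold for the Kautz graphs $K(d,n)$ and for the generalized de Bruijn graphs $G(d,N)$, where $N$ is the number of vertices.
\end{enumerate}
\end{thm}

We do not determine the exact bisection width for individual $n$, nor the treewidth of the shuffle-exchange graph.

Section~\ref{prelim} contains the remaining definitions.
In Section~\ref{concepts} we introduce slices and prove the general inequalities.
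Section~\ref{debruijn} proves Theorem~\ref{thmexact}, Proposition~\ref{propdep} and Theorem~\ref{thmprofile}.
Theorem~\ref{thmmain} is proved in Section~\ref{widths}, and Theorem~\ref{thmother} in Section~\ref{others}.

\section{Preliminaries}\label{prelim}

Graphs may have loops and multiple edges.
A directed graph is \textit{$d$-regular} if every vertex has $d$ incoming and $d$ outgoing arcs.
In such a graph, exactly half of the arcs of $\partial F$ enter $F$, and adding or removing one vertex changes $|\partial F|$ by at most $2d$.
Walks always follow the orientation.

The \textit{line graph} of a $d$-regular directed graph $X$ has the arcs of $X$ as its vertices and the walks of length two as its arcs.
It is again $d$-regular.
The line graph of $B(d,n-1)$ is $B(d,n)$.

A \textit{tree decomposition} of $X$ is a finite tree with a set $W_b$ of vertices of $X$, called a bag, at each node $b$.
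The endpoints of each edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a non-empty subtree.
The \textit{treewidth} is the least possible value of $\max_b|W_b|-1$.
The \textit{pathwidth} is the same minimum over trees that are paths, so $\tw(X)\leq\pw(X)$.

We take $D=\Z/d\Z$.
As in~\cite{Stankov}, the lamplighter group $\Z\wr D$ consists of the pairs $(k,f)$, where $k\in\Z$ and the configuration $f:\Z\to D$ has finite support.
Right multiplication by the generator $t$ increases $k$ by one, and right multiplication by $\delta_i$ adds $i$ to $f(k)$.
The group acts on $D^n$ on the right by
$$(x_1\dots x_n)\cdot t=x_2\dots x_nx_1,\qquad(x_1\dots x_n)\cdot\delta_i=x_1\dots x_{n-1}(x_n+i).$$
The arcs of $B(d,n)$ go from $x$ to $x\cdot t\delta_i$, for $i\in D$.

The optimal sets found in~\cite{Stankov} are the standard F{\o}lner sets
$$F_w=\{(k,f):1\leq k\leq w,\ \supp(f)\subset\{1,\dots,w\}\}.$$
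For $w<n$ and $y=x_{w+1}\dots x_n$, the image $x\cdot F_w$ is
\begin{equation}\label{deftile}
T(y)=\{v\in D^n:y\mbox{ occurs in }v\mbox{ starting at one of the positions }1,\dots,w\}.
\end{equation}
It has at most $wd^w$ elements.

\begin{defi}\label{deffamilies}
The \textit{shuffle-exchange graph} $SE(d,n)$ has vertex set $D^n$.
It has a shuffle edge from $x$ to $x\cdot t$ for each $x$, and an exchange edge between any two words that differ only in their last letter.

The \textit{Kautz graph} $K(d,n)$, for $n\geq2$, is the subgraph of $B(d+1,n)$ induced by the words in which consecutive letters are different.

The \textit{generalized de Bruijn graph} $G(d,N)$ has vertices $0,\dots,N-1$.
For each integer $0\leq u<dN$, it has an arc from $\lfloor u/d\rfloor$ to $u\bmod N$.
\end{defi}

The last two graphs are $d$-regular, and base $d$ expansion identifies $G(d,d^n)$ with $B(d,n)$.
The arcs of $G(d,N)$ are $x\mapsto dx+b$ with $0\leq b<d$, so for $N$ prime to $d$ it is a Schreier graph of the Baumslag-Solitar group $BS(1,d)$.

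We will use the following case of the Efron--Stein inequality~\cite[Section~3.1]{BLM}.
Let $g$ be a function of $M$ independent Bernoulli variables of parameter $\beta$.
If changing one variable changes $g$ by at most $c$, then
\begin{equation}\label{es}
\Var g\leq\beta Mc^2.
\end{equation}

\section{Main concepts of the proof}\label{concepts}

We first lift a set of words to the lamplighter group and cut it along configurations.

\begin{defi}
The \textit{lift} of $F\subset D^n$ is the set of $(k,f)\in\Z\wr D$ such that the word $f(k+1)\dots f(k+n)$ belongs to $F$.
Given $r\geq1$ and a configuration $f$ supported in $\{1,\dots,r+n\}$, the \textit{slice} of $F$ above $f$ is the set of $k\in\{0,\dots,r\}$ for which $(k,f)$ is in the lift.
\end{defi}

These configurations form a cube in the associated graph of~\cite{Stankov}.
They are in bijection with the walks of length $r$ in $B(d,n)$, and the slice is the set of times at which the walk is in $F$.
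If a slice is neither empty nor full, its walk crosses $\partial F$.
Taking $r=n$ and counting one crossing for each walk with exactly one end in $F$ gives the lower bound in Theorem~\ref{known}.

We will instead let $r$ tend to infinity and count the configurations whose walk never enters $F$ from outside.
There are many of them if $\partial F$ is small.
On the other hand, their slices are initial intervals, and this can only happen for few configurations unless $F$ or its complement is large.
We state the estimates in terms of walks, so that they also apply to the other families.

Let $X$ be a $d$-regular directed graph with $N$ vertices, and let $P$ be its adjacency matrix divided by $d$.
A uniformly chosen walk of length $r$ is a Markov chain with transition matrix $P$, and each of its vertices and arcs is uniformly distributed.

\begin{defi}
Let $m\geq1$ be an integer and let $C\geq1$.
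We say that $X$ is \textit{$(m,C)$-uniform} if
$$\frac1{CN}\leq P^m(x,y)\leq\frac CN\quad\mbox{for all vertices }x,y.$$
For a set $F$ of vertices, let $P_F$ be obtained from $P$ by replacing the entries outside $F\times F$ with zero.
We denote its spectral radius by $\rho(F)$.
\end{defi}

The graph $B(d,n)$ is $(n,1)$-uniform.
The number $\rho(F)$ is the exponential rate, in $r$, of the proportion of configurations with a full slice.
For the rest of this section $X$ is $(m,C)$-uniform.

\begin{lemma}\label{volume}
Every set $F$ satisfies $\rho(F)^m\leq C|F|/N$.
\end{lemma}

\begin{proof}
The sum of row $x$ of $P_F^m$ is at most $\sum_{y\in F}P^m(x,y)\leq C|F|/N$.
The spectral radius of a non-negative matrix is at most its largest row sum.
\end{proof}

The next lemma is the induction behind the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL}, carried out in the order of time.
Its sharp one-dimensional form is known (see Shearer~\cite{Shearer} and Liggett, Schonmann and Stacey~\cite{LSS}).

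\begin{lemma}\label{avoid}
Let $Z$ be a set of arcs, and let $z=|Z|/(dN)$.
If $0<\lambda\leq1$ and $Cz\leq\lambda^m(1-\lambda)$, then the proportion $u_r$ of walks of length $r$ that use no arc of $Z$ is at least $\lambda^r$.
\end{lemma}

\begin{proof}
Put $u_r=1$ for $r\leq0$.
We claim that for $r\geq0$,
\begin{equation}\label{rec}
u_r-u_{r+1}\leq Cz\,u_{r-m}.
\end{equation}
The left side is the probability that the first $r$ arcs avoid $Z$ and the next one belongs to $Z$.
It is at most $z$, which settles the case $r<m$.
For $r\geq m$, condition on the first $r-m$ steps of the walk.
The position at time $r$ then takes each value with probability at most $C/N$, so the next arc is in $Z$ with probability at most $Cz$.
This proves~(\ref{rec}).

We now show by induction that $u_{r+1}\geq\lambda u_r$, which is clear for $r<0$.
If it holds for all smaller indices, then $u_{r-m}\leq\lambda^{-m}u_r$.
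By~(\ref{rec}), $u_{r+1}\geq(1-Cz\lambda^{-m})u_r\geq\lambda u_r$.
\end{proof}

We apply this to the boundary arcs in one direction at a time.

\begin{lemma}\label{partition}
Let $0<\lambda\leq1$, and partition the vertices into sets $U_1,\dots,U_p$ with $\rho(U_i)\leq\lambda$ for all $i$.
Then at least
$$\frac{2dN}{C}\lambda^m(1-\lambda)$$
arcs have their endpoints in different parts.
\end{lemma}

\begin{proof}
Let $Z$ be the set of arcs from some $U_i$ to some $U_j$ with $i<j$, and let $z=|Z|/(dN)$.
Suppose that $Cz<\lambda^m(1-\lambda)$.
By continuity, Lemma~\ref{avoid} applies with some $\lambda'>\lambda$, so $u_r\geq(\lambda')^r$ for all $r$.

Let $Q$ be the adjacency matrix of the remaining arcs, divided by $d$.
Then $u_r$ is the average row sum of $Q^r$, so the spectral radius of $Q$ is at least $\lambda'$.
However, $Q$ is block triangular and its diagonal blocks have spectral radii $\rho(U_i)\leq\lambda$.
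This contradiction shows that $|Z|\geq dN\lambda^m(1-\lambda)/C$.
Reversing the order of the parts gives the same bound for the arcs with $i>j$.
\end{proof}

\begin{cor}\label{general}
Let $F$ be a set of vertices and let $q=\max(|F|,N-|F|)/N$.
Then
$$|\partial F|\geq2dNq\left(1-(Cq)^{1/m}\right).$$
\end{cor}

\begin{proof}
We may assume that $Cq\leq1$.
By Lemma~\ref{volume}, Lemma~\ref{partition} applies to $F$ and its complement with $\lambda=(Cq)^{1/m}$.
\end{proof}

\section{The de Bruijn graph $B(d,n)$}\label{debruijn}

Throughout this section $N=d^n$.

\begin{proof}[Proof of Theorem~\ref{thmexact}]
The inequality is Corollary~\ref{general} with $m=n$, $C=1$ and $q=|F|/N$.
The cube $A^n$ spans $|A|^{n+1}$ arcs, so it gives equality.

Conversely, assume that equality holds, and let $\lambda=q^{1/n}$.
The set $Z$ of arcs entering $F$ has $dN\lambda^n(1-\lambda)$ elements.
By Lemma~\ref{avoid}, the adjacency matrix of the remaining arcs has spectral radius at least $d\lambda$.
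The shift of finite type in $D^\Z$ defined by forbidding the words of $Z$ therefore has topological entropy at least $\ln(d\lambda)$.
Such a shift carries an ergodic measure whose entropy is the topological entropy~\cite{Parry}.
Let $(Y_k)$ be the corresponding stationary process, and $h\geq\ln(d\lambda)$ its entropy.

The indicator of the event $Y_{k+1}\dots Y_{k+n}\in F$ is stationary and non-increasing in $k$.
It is thus almost surely constant in $k$, and by ergodicity its value is deterministic.
Hence $Y_1\dots Y_n$ lies almost surely in $F'$, where $F'$ is either $F$ or its complement.
Each conditional entropy $H(Y_k\mid Y_1,\dots,Y_{k-1})$ is at least $h$, so
$$\ln|F|=n\ln(d\lambda)\leq nh\leq H(Y_1,\dots,Y_n)\leq\ln|F'|\leq\ln|F|.$$

All these inequalities are equalities.
In particular, the conditional entropies for $1\leq k\leq n$ all equal $h=H(Y_1)$, so $Y_1,\dots,Y_n$ are independent.
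Their joint law is uniform on $F'$, and so $F'=A^n$, where $A$ is the support of $Y_1$.
If $F'\neq F$, then $(d/|A|)^n=2$.
This forces $n=1$, in which case every set is a cube.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdep}]
Let $z=\PP(\xi_0=1,\xi_1=0)$ and $u_r=\PP(\xi_0\leq\dots\leq\xi_r)$, with $u_r=1$ for $r\leq0$.
The independence assumption gives~(\ref{rec}) with $m=n$ and $C=1$.
If $z<q(1-q^{1/n})$, the induction of Lemma~\ref{avoid} yields $u_r\geq\lambda^r$ for some $\lambda>q^{1/n}$.

The variables $\xi_0,\xi_n,\dots,\xi_{jn}$ are independent, and there are $j+2$ non-decreasing sequences of values for them.
As $1-q\leq q$, we get $u_{jn}\leq(j+2)q^{j+1}$, a contradiction for large $j$.
Therefore $\PP(\xi_0=\xi_1=1)=q-z\leq q^{1+1/n}$.
Equality holds when $\xi_k$ is the product of $n$ consecutive terms of a sequence of independent Bernoulli variables of parameter $q^{1/n}$.
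\end{proof}

For fixed $d$ and large $n$, no proper cube contains half of the vertices.
To approach equality we use random unions of the sets $T(y)$ from~(\ref{deftile}).
This is a randomized version of the construction in~\cite{FMMT}.

\begin{lemma}\label{random}
Let $1\leq w<n$ and $0\leq\beta\leq1$.
Select each word $y\in D^{n-w}$ independently with probability $\beta$, and let $F$ be the union of the sets $T(y)$ over the selected words.
Put $q=(1-\beta)^w$ and $\eta=w^2d^{w-n}$.
Then
\begin{gather*}
\big|\E|F|-(1-q)N\big|\leq\eta(1-q)N,\qquad\E|\partial F|\leq2dN\beta(q+\eta),\\
\Var|F|\leq\beta\eta N^2,\qquad\Var|\partial F|\leq4d^2\beta\eta N^2.
\end{gather*}
\end{lemma}

\begin{proof}
In this proof, a factor is a factor of length $n-w$.
In a uniformly chosen word, the factors at two given positions agree with probability $d^{w-n}$, even if they overlap.
So the proportion of words whose first $w+1$ factors are not all distinct is at most $\binom{w+1}2d^{w-n}\leq\eta$.

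A word of length $n$ belongs to $F$ with probability at most $1-q$, with equality if its first $w$ factors are distinct.
This gives the first estimate.
A word of length $n+1$ is an arc entering $F$ exactly when its first $w$ factors are not selected and the next one is.
That has probability $\beta q$ if these factors are distinct, and at most $\beta$ otherwise.
This gives the second estimate.

Changing the status of one word $y$ changes $|F|$ by at most $wd^w$, and $|\partial F|$ by at most $2d\cdot wd^w$.
Since $d^{n-w}(wd^w)^2=\eta N^2$, the variance bounds follow from~(\ref{es}).
\end{proof}

Note that for $q>0$,
\begin{equation}\label{beta}
\beta=1-q^{1/w}\leq\frac{\ln(1/q)}w.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmprofile}]
Let $L=\log_ds$ and $q=1-s/N\geq\frac12$.
From $1-q\leq\ln(1/q)\leq(1-q)/q$ we get
\begin{equation}\label{psis}
s/2\leq N\psi(q)\leq s.
\end{equation}

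We begin with the lower bound, for a set $F$ of size $s$.
If $sL\geq N$, then $n\sim L$.
Corollary~\ref{general} gives $|\partial F|\geq2dNq(1-q^{1/n})$, and $1-q^{1/n}\sim\ln(1/q)/n$ uniformly for $\frac12\leq q<1$, as required.

If $sL<N$, we argue as Coulhon and Saloff-Coste do in~\cite{CSC}.
Let $k=\lceil\log_d(sL)\rceil$, so that $k\leq n$ and $k\sim L$.
The $d^k$ walks of length $k$ from a given vertex have distinct ends, and a proportion at most $1/L$ of them end in $F$.
A uniform walk of length $k$ therefore starts in $F$ and ends outside it with probability at least $(1-1/L)s/N$.
Each of its arcs leaves $F$ with probability $|\partial F|/(2dN)$.
Hence $|\partial F|\geq2ds(1-1/L)/k$, and we conclude by~(\ref{psis}).

For the upper bound, apply Lemma~\ref{random} with $w=\lfloor L-8\log_dL\rfloor$ and $\beta=1-q^{1/w}$.
For large $s$ we have $1\leq w<n$ and $\eta\leq L^{-6}s/N$, and~(\ref{beta}) gives $\beta\leq2s/N$.
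Thus $\Var|F|\leq2s^2L^{-6}$, and
$$\E\big||F|-s\big|\leq3sL^{-3},\qquad\E|\partial F|\leq\frac{2dN}w\psi(q)(1+2\eta).$$
Adding or removing vertices until the size is $s$, we obtain
$$I_{B(d,n)}(s)\leq\frac{2dN}w\psi(q)(1+2\eta)+6dsL^{-3}.$$
We have $w\sim L$, and the last term is negligible by~(\ref{psis}).
\end{proof}

\begin{remark}
It follows that the Cheeger constant $\min_{0<|F|\leq N/2}|\partial F|/|F|$ of $B(d,n)$ is asymptotic to $2d\ln2/n$.
Indeed, with $\lambda^n=1-|F|/N\geq\frac12$, Corollary~\ref{general} gives
$$\frac{|\partial F|}{|F|}\geq\frac{2d}{\lambda^{-1}+\dots+\lambda^{-n}}\geq2d(1-2^{-1/n}),$$
and Theorem~\ref{thmprofile} with $s=\lfloor N/2\rfloor$ gives the matching upper bound.
\end{remark}

\section{Bounds for the widths and the wirelength}\label{widths}

We now prove Theorem~\ref{thmmain}.
All the upper bounds come from one ordering.
It sorts words by the smallest of a family of random marks on their factors, a device familiar from string sampling~\cite{SWA}.

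\begin{lemma}\label{order}
There is an ordering of the $N=d^n$ vertices of $B(d,n)$ such that, uniformly in $i$ as $n\to\infty$,
\begin{equation}\label{good}
|\partial V_i|\leq\frac{2dN}{\log_dN}\left(\psi\left(1-\frac iN\right)+o(1)\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\lfloor n-8\log_dn\rfloor$, so that $\eta\leq n^{-6}$ in Lemma~\ref{random}.
Give the words $y\in D^{n-w}$ independent marks, uniform in $(0,1)$.
For $0\leq j\leq n^2$, put $q_j=1-j/n^2$, and let $F^{(j)}$ be the union of the $T(y)$ whose mark is at most $1-q_j^{1/w}$.
These sets increase from $\emptyset$ to $D^n$, and Lemma~\ref{random} applies to each of them.

By Chebyshev's inequality, $|F^{(j)}|$ differs from its mean by more than $3N/n^2$ with probability at most $1/(9n^2)$.
The same holds for $|\partial F^{(j)}|$ with the threshold $6dN/n^2$.
As $2(n^2+1)<9n^2$, there is a choice of marks for which none of these events occurs.
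For that choice, using~(\ref{beta}),
$$|F^{(j)}|=(1-q_j)N+O(N/n^2),\qquad|\partial F^{(j)}|\leq\frac{2dN}w\psi(q_j)+O(N/n^2).$$

Take any ordering in which all the $F^{(j)}$ are initial segments.
Each $V_i$ differs from some $F^{(j)}$ by $O(N/n^2)$ vertices.
Then $|\partial V_i|\leq|\partial F^{(j)}|+O(N/n^2)$ and $q_j=1-i/N+O(n^{-2})$.
The lemma follows, since $w\sim n$ and $\psi$ is uniformly continuous.
\end{proof}

The maximum of $\psi$ is at $1/e$, so the largest cut in this ordering is larger than the bisection.
We have to show that no ordering avoids this.
The reason is that two disjoint sets cannot both have many full slices.
In the next four statements, $X$ is a $d$-regular $(m,C)$-uniform graph with $N\geq eC$ vertices.
We call a set $F$ \textit{small} if
$$\rho(F)\leq\lambda_0,\qquad\mbox{where }\lambda_0=\frac{C^2m}{C^2m+1}.$$
Since $\lambda_0^m\geq(m/(m+1))^m\geq1/e$, Lemma~\ref{volume} shows that sets with at most one element are small.

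\begin{lemma}\label{disjoint}
Of any two disjoint sets of vertices, at least one is small.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be disjoint, and suppose that $\lambda=\min(\rho(F),\rho(F'))>\lambda_0$.
Write $\alpha=\rho(F)$.
By the Perron--Frobenius theorem, there is a probability row vector $\nu$ supported on $F$ with $\nu P_F=\alpha\nu$.
There is also a non-negative column vector $g$ supported on $F'$, whose $N$ entries have average $1$, with $P_{F'}g=\rho(F')g$.

By uniformity, all entries of $P^mg$ lie between $1/C$ and $C$.
As $Pg\geq\lambda g$, for $0\leq j<m$ we have, entry by entry,
$$P^{m-1-j}g\leq\lambda^{-j-1}P^mg\leq C\lambda^{-j-1}.$$
Now use the identity
$$P^m=P_F^m+\sum_{j=0}^{m-1}P_F^j(P-P_F)P^{m-1-j}.$$
We have $\nu P_F^mg=\alpha^m\nu g=0$, because the supports are disjoint.
The row vector $\nu P_F^j(P-P_F)$ is non-negative and has sum $\alpha^j(1-\alpha)$.
This sum is at most $\lambda^j(1-\lambda)$, since $x^j(1-x)$ decreases on $[j/(j+1),1]$ and $\alpha\geq\lambda>m/(m+1)$.
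Therefore
$$\frac1C\leq\nu P^mg\leq Cm\,\frac{1-\lambda}\lambda.$$
This says that $\lambda\leq\lambda_0$, a contradiction.
\end{proof}

\begin{cor}\label{smallparts}
For any partition of the vertices into small sets, at least $\frac{2dN}{eC^3(m+1)}$ arcs join different parts.
\end{cor}

\begin{proof}
Apply Lemma~\ref{partition} with $\lambda_0$, and use $\lambda_0^m\geq1/e$ and $1-\lambda_0\geq1/(C^2(m+1))$.
\end{proof}

\begin{prop}\label{cwtw}
We have
$$\cw(X)\geq\frac{2dN}{eC^3(m+1)}-2d,\qquad\tw(X)\geq\frac{2N}{eC^3(m+2)}-1.$$
\end{prop}

\begin{proof}
Fix an ordering.
As $\rho(V_N)=1$, there is a first index $i$ such that $V_i$ is not small.
The complement of $V_i$ is small by Lemma~\ref{disjoint}, and so are $V_{i-1}$ and $\{v_i\}$.
An arc between two of these three sets is in $\partial V_i$ or is incident to $v_i$.
Corollary~\ref{smallparts} gives the bound on the cutwidth.

For the treewidth we work in the line graph $X'$, which has $dN$ vertices.
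If the arc $a$ ends at $x$ and the arc $a'$ starts at $y$, the probability of going from $a$ to $a'$ in $m+1$ steps of $X'$ is $P^m(x,y)/d$.
So $X'$ is $(m+1,C)$-uniform.
From now on, smallness refers to $X'$.

Take a tree decomposition of $X$.
For each arc $a$, attach a new leaf $b_a$ to a node whose bag contains the endpoints of $a$, and let those endpoints be the bag of $b_a$.
This does not increase the width.
For a set $R$ of nodes, let $A(R)=\{a:b_a\in R\}$, which is a set of vertices of $X'$.

Each edge of the tree splits the nodes into two sides.
By Lemma~\ref{disjoint}, $A(R)$ fails to be small for at most one side $R$.
If there is such a side, orient the edge towards it.
A tree has more nodes than edges, so some node $b$ has no outgoing edge.
Then $A(R)$ is small for every component $R$ of the tree with $b$ removed.
The set $A(\{b\})$ has at most one element, so it is small too.
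These sets partition the vertices of $X'$.

Consider an arc of $X'$ between different parts.
It is a pair $a,a'$ of consecutive arcs of $X$, with some middle vertex $v$.
The path from $b_a$ to $b_{a'}$ contains $b$, and $v$ lies in the bags at both of its ends.
Hence $v\in W_b$.
Each vertex is the middle of $d^2$ pairs, so Corollary~\ref{smallparts} applied to $X'$ gives
$$d^2|W_b|\geq\frac{2d\cdot dN}{eC^3(m+2)}.\qedhere$$
\end{proof}

Summing the profile does not give the right constant for the wirelength.
We average instead over closed walks, which for $B(d,n)$ are periodic configurations, and compare each point with the opposite one.

\begin{prop}\label{wire}
We have
$$\wl(X)\geq\frac{dN^2}{2C^4(m+1)}-dN.$$
\end{prop}

\begin{proof}
Fix an ordering, and write $\sigma(v_i)=i$.
Let $\ell$ be the average of $|\sigma(x)-\sigma(x')|$ over the arcs $x\to x'$, so that the total length is $dN\ell$.

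Choose uniformly a closed walk $x_0,x_1,\dots,x_{2m+2}=x_0$, with indices taken modulo $2m+2$.
Its law is invariant under rotation of the indices.
Put
$$\Delta_k=\sigma(x_k)-\sigma(x_{k+m+1}).$$
As $\Delta_{m+1}=-\Delta_0$, there is $0\leq k\leq m$ with $\Delta_k\Delta_{k+1}\leq0$.
By invariance, $\PP(\Delta_0\Delta_1\leq0)\geq1/(m+1)$.

The probability that the arcs taken at times $0$ and $m+1$ are two given arcs $x\to x'$ and $y\to y'$ is proportional to $P^m(x',y)P^m(y',x)$.
Any two of these weights have ratio at most $C^4$, so that probability is at most $C^4/(dN)^2$.
Thus, for two independent uniform arcs $x\to x'$ and $y\to y'$,
$$\PP\Big(\big(\sigma(x)-\sigma(y)\big)\big(\sigma(x')-\sigma(y')\big)\leq0\Big)\geq\frac1{C^4(m+1)}.$$

On this event, $\sigma(x')-\sigma(y)$ has a non-positive product with one of the two factors.
So either $\sigma(y)$ lies in the closed interval between $\sigma(x)$ and $\sigma(x')$, or $\sigma(x')$ lies in the closed interval between $\sigma(y)$ and $\sigma(y')$.
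By independence, each of these events has probability $(\ell+1)/N$.
Hence $\ell+1\geq N/(2C^4(m+1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The lower bounds follow from Corollary~\ref{general} and Propositions~\ref{cwtw} and~\ref{wire}, with $m=n$ and $C=1$.
The upper bounds on $\bw$, $\cw$ and $\wl$ follow from Lemma~\ref{order}, since
$$\psi\left(\frac12\right)=\frac{\ln2}2,\qquad\max_{[0,1]}\psi=\frac1e,\qquad\int_0^1\psi(q)\,dq=\frac14.$$

It remains to bound the pathwidth from above.
Take an ordering of $B(d,n-1)$ that realizes its cutwidth.
Let $W_i$ be the set of its arcs that belong to $\partial V_i$ or are incident to $v_i$.
An arc with endpoints $v_j$ and $v_k$, where $j\leq k$, lies in $W_i$ exactly when $j\leq i\leq k$.
Two consecutive arcs share a vertex, and so they share a bag.
The $W_i$ thus form a path decomposition of the line graph, and
$$\pw(B(d,n))\leq\cw(B(d,n-1))+2d\sim\frac2e\cdot\frac{d^n}n.\qedhere$$
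\end{proof}

\section{The shuffle-exchange, Kautz and generalized de Bruijn graphs}\label{others}

\begin{proof}[Proof of Theorem~\ref{thmother}$(1)$]
Replace each arc $x\to x\cdot t\delta_i$ of $B(d,n)$ with the shuffle edge from $x$, followed by an exchange edge if $i\neq0$.
Each shuffle edge is used $d$ times and each exchange edge twice.
So the boundary of any set in $SE(d,n)$ is at least $1/d$ times its boundary in $B(d,n)$.
This gives all the lower bounds.

Deleting the last letter collapses the exchange edges, and sends the shuffle edges bijectively onto the arcs of $B(d,n-1)$.
The preimage of a set $F\subset D^{n-1}$ therefore has $d|F|$ vertices and $|\partial F|$ boundary edges.
Any intermediate size is reached by adding fewer than $d$ vertices, at a bounded cost.
The upper bounds follow by taking preimages of the sets of Theorem~\ref{thmprofile} and of the ordering of Lemma~\ref{order}, both applied to $B(d,n-1)$.
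\end{proof}

For the other two families we use the following criterion.

\begin{lemma}\label{transfer}
Consider a sequence of $d$-regular directed graphs $X$ with $N\to\infty$ vertices.
Assume that:
\begin{enumerate}
\item $X$ is $(m,C)$-uniform with $m\sim\log_dN$ and $C\to1$.
\item After the deletion of $o(N/\log_dN)$ arcs, there is a morphism $\theta$ from $X$ to $B(d,n')$, with $n'\sim\log_dN$.
Uniformly, each vertex has $(1+o(1))N/d^{n'}$ preimages, and each arc has at most $(1+o(1))N/d^{n'}$ preimages.
\end{enumerate}
Then $X$ satisfies all the formulas of Theorem~\ref{thmmain}.
\end{lemma}

\begin{proof}
By the first assumption, Corollary~\ref{general} and Propositions~\ref{cwtw} and~\ref{wire} give the lower bounds.

By the second, for every $F\subset D^{n'}$ the set $\theta^{-1}(F)$ has density $|F|/d^{n'}+o(1)$, and
$$|\partial\theta^{-1}(F)|\leq(1+o(1))\frac N{d^{n'}}|\partial F|+o\left(\frac N{\log_dN}\right).$$
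Order the vertices of $X$ fiber by fiber, following Lemma~\ref{order}.
A fiber has $o(N/\log_dN)$ elements, so this ordering satisfies~(\ref{good}).
That gives the upper bounds on $\bw$, $\cw$ and $\wl$.
For the pathwidth, take the preimages of the bags of an optimal path decomposition of $B(d,n')$, and add the endpoints of all deleted arcs to every bag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmother}$(2)$]
We check the assumptions of Lemma~\ref{transfer}, starting with $K(d,n)$, for which $N=(d+1)d^{n-1}$.
The letters appended by a uniform walk form a simple random walk on the complete graph with $d+1$ vertices.
After $j$ steps, that walk is at any given letter with probability $(1+\varepsilon)/(d+1)$, where $|\varepsilon|\leq d^{1-j}$.
Hence $|NP^{n-1+j}(x,y)-1|\leq d^{1-j}$, and the choice $j=\lceil\sqrt n\rceil$ gives the first assumption.

For the second, send a word to the sequence of differences of its consecutive letters in $\Z/(d+1)\Z$.
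These differences take $d$ values.
We obtain a morphism onto $B(d,n-1)$ which is $(d+1)$-to-one on vertices and on arcs.

We turn to $G(d,N)$, and write $L=\log_dN$.
The walks of length $m$ from $x$ end at $d^mx+b\bmod N$, where $0\leq b<d^m$.
So $|NP^m(x,y)-1|\leq N/d^m$, and the choice $m=\lceil L+\log_dL\rceil$ gives the first assumption.

Let $n'=\lfloor L-2\log_dL\rfloor$ and $M=d^{n'}$, so that $N/M\geq L^2$.
Identify $B(d,n')$ with $G(d,M)$.
Send the vertex $x$ to $\theta(x)=\lfloor Mx/N\rfloor$, and the arc $u$ to the arc $u'=\lfloor Mu/N\rfloor$.
Each vertex and each arc has $\lfloor N/M\rfloor$ or $\lceil N/M\rceil$ preimages.
The ends of the arcs correspond, since $\theta(u\bmod N)=u'\bmod M$.

The arc $u$ starts at $x=\lfloor u/d\rfloor$, and $u'$ starts at
$$\lfloor u'/d\rfloor=\lfloor M(u/d)/N\rfloor.$$
As $x\leq u/d<x+1$, this number equals $\theta(x)$ unless $x$ is the largest element of its fiber.
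We thus obtain a morphism after deleting at most $dM\leq dN/L^2$ arcs, which proves the second assumption.
\end{proof}

\end{document}
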